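\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Rc{\mathcal R}
\newcommand\Ord{\mathcal O}
\newcommand\Df{\mathrm D}
\newcommand\scp[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the continuation of transverse homoclinic orbits
  to a whiskered torus with silver ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pendulum coupled to two fast rotors with frequency ratio
$\sqrt2-1$. Delshams, Gonchenko and Guti\'errez showed that the splitting
function of this system has exactly 4 zeros, all simple, for every small value
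of the parameter $\eps$, and gave exponentially small estimates for the
splitting and its transversality. We give a short proof of their theorem,
starting from the same general upper bound for the error of the
Poincar\'e--Melnikov method. All values of $\eps$ are treated at once, with no
classification of resonances and no fixed point argument. We also correct one
point of the statement: at two of the zeros, the upper bound for the smallest
eigenvalue of the splitting matrix fails near an explicit sequence of values of
$\eps$, and we determine exactly where it holds.
\end{abstract}

\section{Introduction and setup}

\subsection{Background and earlier work}

When a whiskered torus has two fast frequencies, the splitting of its whiskers
is exponentially small, and the harmonics that govern it change infinitely many
times as the perturbation parameter $\eps$ tends to zero. This was observed in
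\cite{Sim94} and proved in \cite{DGJS97} for a quasiperiodically forced
pendulum. Two harmonics are enough to find transverse homoclinic orbits, except
near some \emph{transition values} of $\eps$, where the second largest harmonic
is overtaken by another one. Accordingly, some intervals of $\eps$ are left out
in \cite{Sau01,LMS03,DG03}, and also in the later study \cite{DGG16} of all
quadratic frequency ratios. The \emph{continuation} of the orbits across the
transition values was proved by Delshams and Guti\'errez \cite{DG04} for the
golden ratio, and by Delshams, Gonchenko and Guti\'errez \cite{DGG14} for the
silver ratio. We know of no other proof in the silver case.

The proof in \cite{DGG14} takes three results from \cite{DG03}: a
classification of the integer vectors into resonant sequences, a lemma on the
dominant harmonics of the splitting potential, and the transversality away from
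the transition values. Near these values, the critical points of a sum of 4
harmonics are constructed by two nested fixed point arguments, which are then
repeated for the whole potential.

None of these steps is used here. They are replaced by two elementary
inequalities. The first one (Lemma~\ref{lm:lattice}) shows that, in a basis of
$\Z^2$ given by a unit of $\Z[\sqrt2]$, only the harmonics with coordinates
$0,\pm1$ matter. The second one (Lemma~\ref{lm:zeros}) bounds the rescaled
splitting function from below by the distance to the 4 zeros forced by the
symmetry. It excludes other zeros, proves simplicity and gives the size of the
determinant, for all small $\eps$.

The choice of 4 harmonics, and the use of two of them as angular coordinates,
come from \cite{DG04,DGG14}. Finding homoclinic orbits by reversibility is
classical (see for instance \cite{Gal94}), and so is Minkowski's description of
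a real quadratic ring as a plane lattice. Like \cite{DG03,DG04,DGG14,DGG16}, we
rely on the general upper bound of \cite{DGS04} for the error of the
Poincar\'e--Melnikov method, stated below as Theorem~\ref{thm:error}. It is the
only estimate that we quote.

\subsection{Setup}

For $(x,y,\varphi,I)\in\T\times\R\times\T^2\times\R^2$, with $\T=\R/2\pi\Z$,
let
\begin{gather}
  H=\scp{\omega_\eps}I+\tfrac12\scp{\Lambda I}I+\tfrac12y^2+\cos x-1
    +\mu f(\varphi)\cos x,
  \label{eq:H}\\
  f(\varphi)=\sum_{k\in\Z^2,\ k_2\ge0}\ee^{-\rho|k|}\cos\scp k\varphi,
  \qquad
  \omega_\eps=\frac\omega{\sqrt\eps},\quad
  \omega=(1,\Omega),\quad\Omega=\sqrt2-1.
  \label{eq:f}
\end{gather}
Here $\rho>0$, $|k|=|k_1|+|k_2|$, and $\Lambda$ is a symmetric matrix with
$\det\left(\begin{smallmatrix}\Lambda&\omega\\
\omega^\top&0\end{smallmatrix}\right)\ne0$. We take $\mu=\eps^p$ with a fixed
$p>3$.

The whiskered torus $x=y=0$, $I=0$ of the unperturbed system survives the
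perturbation. As in \cite[\S1.2]{DGG14}, the \emph{splitting function}
$\M:\T^2\to\R^2$ is the difference of the actions on its unstable and stable
whiskers, on a transverse section. Its simple zeros correspond to transverse
homoclinic orbits. It is the gradient of the \emph{splitting potential} $\Lc$
\cite{Eli94,DG00}, which we take with zero average. The reversibility
$(x,y,\varphi,I)\mapsto(-x,y,-\varphi,I)$ exchanges the two whiskers, and
therefore $\M$ vanishes at
\begin{equation}\label{eq:zeros}
  \theta^{(1)}_*=(0,0),\quad\theta^{(2)}_*=(\pi,0),\quad
  \theta^{(3)}_*=(0,\pi),\quad\theta^{(4)}_*=(\pi,\pi).
\end{equation}
We denote by $m^{(j)}_*$ the smallest modulus of an eigenvalue of the symmetric
matrix $\Df\M(\theta^{(j)}_*)$.

To first order in $\mu$ one has $\M\approx\mu\nabla L$, where $L$ is the
\emph{Melnikov potential}. Since $1-\cos x=2/\cosh^2t$ along the separatrix of
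the pendulum,
\[
  L(\theta)=\int_{-\infty}^\infty
    \frac{2f(\theta+\omega_\eps t)}{\cosh^2t}\,\mathrm dt
  =\mathrm{const}+\sum_{k\ne0,\ k_2\ge0}L_k\cos\scp k\theta .
\]
The formula $\int_\R\cos(at)\cosh^{-2}t\,\mathrm dt=\pi a/\sinh(\pi a/2)$ gives
\begin{equation}\label{eq:Lk}
  L_k=L_{-k}
  =\frac{4\pi|\scp k{\omega_\eps}|}{1-\ee^{-\pi|\scp k{\omega_\eps}|}}
   \,\ee^{-\beta_k},
  \qquad
  \beta_k:=\rho|k|+\frac\pi2|\scp k{\omega_\eps}| .
\end{equation}

For nonnegative quantities, $X\preceq Y$ means $X\le cY$, and $X\sim Y$ means
$X\preceq Y\preceq X$. Constants may depend on $\rho$, $\Lambda$, $p$, but not
on $\eps$ or $k$. The symbol $o(\cdot)$ refers to $\eps\to0$.

\subsection{Main result}

Let $\lambda:=\Omega^{-1}=\sqrt2+1$, $C_0:=(\pi\rho)^{1/2}$ and
$\delta:=\eps^{1/4}$. We define an integer $n=n(\eps)$ and a real number
$z=z(\eps)$ by
\begin{equation}\label{eq:nz}
  \frac{\sqrt{\pi/\rho}}\delta=\lambda^n\ee^z,
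  \qquad-\tfrac12\ln\lambda<z\le\tfrac12\ln\lambda,
\end{equation}
so that $\lambda^n\sim\delta^{-1}$, and we put
\begin{equation}\label{eq:h}
  h_1(\eps):=\cosh z,\qquad h_2(\eps):=\cosh(\ln\lambda-|z|).
\end{equation}
These are closed formulas for the functions $h_1$, $h_2$ of \cite{DGG14} (see
the remark in Section~\ref{sect:lattice}). They are clearly continuous and
$4\ln\lambda$-periodic in $\ln\eps$. As $\cosh\ln\lambda=\sqrt2$, we have
\[
  \min h_1=1,\qquad\max h_1=\min h_2=\sqrt{(1+\sqrt2)/2},\qquad
  \max h_2=\sqrt2 .
\]
Finally, for large $n$, let
\begin{equation}\label{eq:epsn}
  \eps'_n:=\frac{(\pi/\rho)^2}{\lambda^{4n+2}},
  \qquad
  \eps^\circ_n:=\eps'_n
    \left(1-\frac{\sqrt2\,\ln\lambda}{\rho\lambda^n}\right)^{-2}.
\end{equation}
The values of $\eps$ with a given $n$ form the interval
$[\eps'_n,\eps'_{n-1})$, which contains $\eps^\circ_n$.

\begin{theorem}[main result]\label{thm:main}
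Consider the Hamiltonian \eqref{eq:H}--\eqref{eq:f} with $\mu=\eps^p$, $p>3$.
The following holds for all sufficiently small $\eps$.
\begin{itemize}
\item[\rm(a)]
$\displaystyle\max_{\theta\in\T^2}|\M(\theta)|\sim\frac\mu{\sqrt\eps}
 \exp\left\{-\frac{C_0h_1(\eps)}{\eps^{1/4}}\right\}$.
\item[\rm(b)]
The 4 points \eqref{eq:zeros} are the only zeros of $\M$. They are simple, and
\[
  m^{(j)}_*\succeq\bar m:=\mu\,\eps^{1/4}
  \exp\left\{-\frac{C_0h_2(\eps)}{\eps^{1/4}}\right\},\qquad j=1,2,3,4.
\]
\item[\rm(c)]
For $j=1,4$ one has $m^{(j)}_*\sim\bar m$. For $j=2,3$ one has
$m^{(j)}_*\sim\bar m$ provided $|\eps-\eps^\circ_n|\ge\kappa\,\eps^{5/4}$, where
$\kappa>0$ is any fixed number (on which the constants and the smallness of
$\eps$ then depend).
\end{itemize}
The restriction in {\rm(c)} cannot be weakened: if $\eps\to0$ with
$\eps-\eps^\circ_n=o(\eps^{5/4})$, then $m^{(j)}_*/\bar m\to\infty$ for $j=2,3$.
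\end{theorem}

This is \cite[Th.~1]{DGG14}, with one correction. There, $m^{(j)}_*\sim\bar m$
is asserted for all $j$ and all small $\eps$. We prove every part of that
theorem except the \emph{upper} bound for $m^{(2)}_*$ and $m^{(3)}_*$ very
close to $\eps^\circ_n$, where we show that it is false. The reason is that the
two largest harmonics have comparable size near $\eps'_n$, and their
contributions to the trace of $\Df\M$ can cancel. The continuation of the 4
orbits and the lower bound for their transversality are not affected.

\section{The lattice of the silver frequency vector}\label{sect:lattice}

The map $k\mapsto\xi_k:=\scp k\omega=(k_1-k_2)+k_2\sqrt2$ is an isomorphism from
$\Z^2$ onto the additive group of $\Z[\sqrt2]$. Let
$\xi'_k:=(k_1-k_2)-k_2\sqrt2$ be the conjugate of $\xi_k$. Solving for $k$, we
get
\begin{equation}\label{eq:k}
  k=\frac{\xi'_k}{2\sqrt2}\,(\Omega,-1)+\frac{\xi_k}{2\sqrt2}\,(\lambda,1),
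  \qquad\text{hence}\qquad
  |k|=\tfrac12|\xi'_k|+\Ord(|\xi_k|).
\end{equation}
Thus $\beta_k=\frac\rho2|\xi'_k|+\frac\pi{2\delta^2}|\xi_k|(1+\Ord(\delta^2))$.
By \eqref{eq:nz}, this means that, uniformly in $k$,
\begin{equation}\label{eq:g}
  \beta_k=\frac{C_0\,g_k}\delta\,\bigl(1+\Ord(\delta^2)\bigr),
  \qquad
  g_k:=\tfrac12\bigl(\lambda^n\ee^z|\xi_k|+\lambda^{-n}\ee^{-z}|\xi'_k|\bigr).
\end{equation}

Let $\nu:=1$ if $z\ge0$ and $\nu:=-1$ if $z<0$. We define $u,w,v\in\Z^2$ by
\[
  \xi_u=\nu\lambda^{-n},\qquad\xi_w=\sqrt2\,\lambda^{-n},\qquad v:=w-u.
\]
Since $\lambda^{-n}$ is a unit of $\Z[\sqrt2]$, the pair $u,w$ is a basis of
$\Z^2$, and so is $u,v$. For $k=au+bw$ we write $N(k):=\max(|a|,|b|)$. Up to
sign, the vectors with $N(k)=1$ are
\[
  u,\qquad v,\qquad v+u=w,\qquad v+2u .
\]
We call them \emph{dominant}.

\begin{lemma}\label{lm:lattice}
The dominant vectors satisfy $|\xi_k|\sim\delta$, $|k|\sim\delta^{-1}$, and
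\begin{equation}\label{eq:gdom}
  g_u=h_1\le g_v=h_2,\qquad
  g_{v+lu}=\sqrt2\,h_1+(l-1)\sinh|z|\quad(l=0,1,2).
\end{equation}
If $N(k)\ge2$, then $g_k\ge h_2+N(k)/14$.
\end{lemma}

\begin{proof}
The conjugate of $\lambda^{-n}$ is $(-\lambda)^n$. For $k=au+bw$ we thus have
$|\xi_k|=\lambda^{-n}|\nu a+b\sqrt2|$ and $|\xi'_k|=\lambda^n|\nu a-b\sqrt2|$.
With \eqref{eq:k}, this gives the sizes of $\xi_k$ and $k$. It also gives
\[
  g_k=\tfrac12\bigl(\ee^{|z|}\,|a+b\sqrt2|+\ee^{-|z|}\,|a-b\sqrt2|\bigr),
\]
from which \eqref{eq:gdom} is read off, since $h_2=\sqrt2\cosh z-\sinh|z|$.
Moreover, with $N=N(k)$,
\[
  \ee^{|z|}g_k\ge\max(|a|,\sqrt2\,|b|)\ge N,
  \qquad
  \ee^{|z|}h_2=\frac{\lambda+\lambda^{-1}\ee^{2|z|}}2
  \le\frac{\lambda+1}2<\frac74 .
\]
Hence $g_k\ge\frac47Nh_2=(\frac N2+\frac N{14})h_2$, which is at least
$h_2+N/14$ if $N\ge2$.
\end{proof}

\begin{remark}
In \cite{DGG14}, $h_1$ and $h_2$ are defined as the two smallest values of
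certain functions $g^*_k$, with $k$ taken up to sign. These functions are our
$g_k$. Indeed, in the notation of that paper, for $k=s(j,m)$ formula
\eqref{eq:k} gives $K_j\lambda^m=|\xi'_k|/2$ and
$\tilde\gamma^*_j=|\xi_k\xi'_k|$, and with these values the definition of
$g^*_k$ becomes \eqref{eq:g}. By Lemma~\ref{lm:lattice}, the two definitions of
$h_1$, $h_2$ agree.
\end{remark}

\section{Dominant harmonics and remainder of the splitting potential}

We recall the bound of Delshams, Guti\'errez and Seara for the error term
$\Rc:=\M-\mu\nabla L$. Their theorem concerns arbitrary Diophantine frequencies
and arbitrary phases in $f$, and it is only an upper bound. We quote it without
proof, specialized to our Hamiltonian and to a reduction $\delta=\eps^{1/4}$ of
the complex domain, which is how it is applied in \cite[Lemma~5]{DG04}.

\begin{theorem}[{\cite[Th.~10]{DGS04}}]\label{thm:error}
Let $\mu=\eps^p$ with $p>3$, and let $\eps$ be small enough. There is a real
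multiple $\hat\omega_\eps=(1+\Ord(\delta))\,\omega_\eps$ of $\omega_\eps$ such
that $\Rc(\theta-\hat\omega_\eps s)$ extends analytically to
$|\mathrm{Im}\,s|<\pi/2-\delta$,
$|\mathrm{Im}\,\theta_1|,|\mathrm{Im}\,\theta_2|<\rho-\delta$, and is
$\Ord(\mu^2\eps^{-7/2})$ on this domain.
\end{theorem}

Let $E_k$ be the complex Fourier coefficients of $\Lc-\mu L$, so that those of
$\Rc$ are $\ii kE_k$. Moving $\mathrm{Im}\,\theta$ and $\mathrm{Im}\,s$ to the
boundary of the domain in the Fourier integral, we gain the factor
$\exp\{-(\rho-\delta)|k|-(\frac\pi2-\delta)|\scp k{\hat\omega_\eps}|\}$. So, for
some constant $c$,
\begin{equation}\label{eq:Ek}
  |E_k|\preceq\frac\mu{\eps^3}\cdot\frac\mu{\delta^2|k|}\,
  \ee^{-(1-c\delta)\beta_k},\qquad k\ne0 .
\end{equation}
Note that $\mu/\eps^3=o(1)$.

We use the angles $\psi_1:=\scp u\theta$, $\psi_2:=\scp v\theta$, and write
$\Lc(\theta)=K(\psi)$. This change is unimodular, so it is an automorphism of
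$\T^2$ that permutes the points \eqref{eq:zeros}. We have
\begin{equation}\label{eq:MK}
  \M=(\partial_1K)\,u+(\partial_2K)\,v .
\end{equation}
We also put
\[
  A:=\mu L_u,\qquad B_l:=\mu L_{v+lu}\quad(l=0,1,2),\qquad B:=B_0+B_2 .
\]

\begin{lemma}\label{lm:K}
For $\eps$ small enough:
\begin{itemize}
\item[\rm(a)]
$A\sim\mu\delta^{-1}\ee^{-C_0h_1/\delta}$ and
$B\sim\mu\delta^{-1}\ee^{-C_0h_2/\delta}\preceq A$;
\item[\rm(b)]
$B_1,B_2=o(A)$, and $B_1\le(2^{-1/2}+o(1))B\le\frac34B$;
\item[\rm(c)]
there are functions $R_1$, $R_2$ with $\|R_1\|_{C^2}=o(A)$ and
$\|R_2\|_{C^2}=o(B)$ such that
\[
  K(\psi)=A\cos\psi_1+\sum_{l=0}^2B_l\cos(\psi_2+l\psi_1)
  +R_1(\psi_1)+R_2(\psi_1,\psi_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a dominant vector $k$, formulas \eqref{eq:Lk} and \eqref{eq:g} give
\begin{equation}\label{eq:Ldom}
  L_k=(4\pi+o(1))\,\delta^{-2}|\xi_k|\,\ee^{-C_0g_k/\delta}
  \sim\delta^{-1}\ee^{-\beta_k}.
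\end{equation}
By \eqref{eq:gdom}, this proves (a). It also proves $B_1,B_2=o(A)$, since
$g_{v+2u}\ge g_{v+u}=\sqrt2\,h_1$. Next, $2g_{v+u}=g_v+g_{v+2u}$ and
$\xi_{v+u}^2=2\lambda^{-2n}=2\,\xi_v\,\xi_{v+2u}$. Therefore
\begin{equation}\label{eq:B1}
  B_1^2=(2+o(1))\,B_0B_2\le\bigl(\tfrac12+o(1)\bigr)B^2,
\end{equation}
which completes (b).

We turn to (c). A dominant vector has $0<|\xi_k|<1$, so $k_2\ne0$ and exactly
one of $\pm k$ occurs in the series of $L$. It also has $|k|\sim\delta^{-1}$
and $\delta\beta_k\preceq1$, so \eqref{eq:Ek} and \eqref{eq:Ldom} give
$E_{\pm k}=o(\mu L_k)$. We let $R_1$ consist of the two terms with coefficients
$E_{\pm u}$. The errors of the other three dominant harmonics are $o(B)$, and we
put them in $R_2$.

The rest of $R_2$ consists of the harmonics of $\Lc$ with $N=N(k)\ge2$. For
them, \eqref{eq:g} and Lemma~\ref{lm:lattice} give
$(1-c\delta)\beta_k\ge C_0(h_2+N/15)/\delta$ if $\delta$ is small. Also
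$L_k\preceq(1+\delta^{-2}|\xi_k|)\,\ee^{-\beta_k}
\preceq N\delta^{-1}\ee^{-\beta_k}$. Using \eqref{eq:Ek} and (a), we obtain
\[
  \mu L_k+|E_k|\preceq B\,N\delta^{-1}\ee^{-C_0N/(15\delta)} .
\]
There are $8N$ vectors with $N(k)=N$, and their coordinates in the basis $u,v$
are at most $2N$ in modulus. So these harmonics contribute to $\|R_2\|_{C^2}$
at most a constant times
$B\delta^{-1}\sum_{N\ge2}N^4\ee^{-C_0N/(15\delta)}=o(B)$.
\end{proof}

\section{Zeros of the splitting function}

By \eqref{eq:MK}, the zeros of $\M$ correspond to those of the rescaled
gradient
\[
  F:=-\left(\frac{\partial_1K}A,\frac{\partial_2K}B\right),
\]
which we regard as a periodic map on $\R^2$. Let $d(\psi)$ be the distance from
$\psi$ to $\pi\Z^2$ in the norm $|\cdot|$.

\begin{lemma}\label{lm:zeros}
For $\eps$ small enough and all $\psi$, one has $|F(\psi)|\succeq d(\psi)$ and
$\Df F(\psi)=\Ord(1)$.
\end{lemma}

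\begin{proof}
Put $Q_l:=B_l/B>0$, so that $Q_0+Q_2=1$ and $Q_1\le\frac34$. By
Lemma~\ref{lm:K},
\begin{equation}\label{eq:G}
  \|F-G\|_{C^1}=o(1),\qquad
  G(\psi):=\Bigl(\sin\psi_1,\ \sum_{l=0}^2Q_l\sin(\psi_2+l\psi_1)\Bigr).
\end{equation}
In particular $\Df F=\Ord(1)$. Write $s_i:=|\sin\psi_i|$. From
\[
  |\sin(\psi_2+2\psi_1)-\sin\psi_2|\le2s_1,\qquad
  |\sin(\psi_2+\psi_1)|\le s_1+s_2,
\]
we get $|G_2|\ge s_2-2s_1-\frac34(s_1+s_2)\ge\frac14s_2-3s_1$. As $|G_1|=s_1$,
\[
  4|G|\ge4|G_1|+|G_2|\ge\frac{s_1+s_2}4\ge\frac{d(\psi)}{2\pi}.
\]
Both $G$ and, by \eqref{eq:zeros}, $F$ vanish on $\pi\Z^2$. The mean value
theorem and \eqref{eq:G} then give $|F-G|\le o(1)\,d(\psi)$. Hence
$|F|\ge(\frac1{8\pi}-o(1))\,d(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By \eqref{eq:MK} and Lemma~\ref{lm:K}, $|\M|\preceq A/\delta$. Conversely,
$\max|\M|$ is at least the modulus of the Fourier coefficient of $\M$ of index
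$u$, which is $(\frac12+o(1))A|u|\sim A/\delta$. Now apply Lemma~\ref{lm:K}(a).

(b) By Lemma~\ref{lm:zeros}, $F$ has no zeros outside $\pi\Z^2$, so $\M$ has
only the zeros \eqref{eq:zeros}. Letting $\psi$ tend to a point
$\psi_*\in\pi\Z^2$ in the same lemma, we get $|\Df F(\psi_*)\zeta|\sim|\zeta|$
for all $\zeta\in\R^2$. Hence, at each zero $\theta_*$,
\[
  |\det\Df\M(\theta_*)|=|\det\Df^2K(\psi_*)|=AB\,|\det\Df F(\psi_*)|\sim AB,
\]
and the zeros are simple. Let $\|\cdot\|$ denote the Euclidean norm and its
operator norm. Since $\Df\M$ is symmetric,
$m_*=|\det\Df\M(\theta_*)|/\|\Df\M(\theta_*)\|$. As $\bar m\sim\delta^2B$, we
find
\begin{equation}\label{eq:m}
  \frac{\bar m}{m_*}\sim\frac{\|\Df\M(\theta_*)\|}{A\|u\|^2}.
\end{equation}
By Lemma~\ref{lm:K}, $K=A\cos\psi_1+B_0\cos\psi_2+o(A)$ in $C^2$, and so
\begin{equation}\label{eq:DM}
  \Df\M=-A\cos\psi_1\,uu^\top-B_0\cos\psi_2\,vv^\top+o(A\|u\|^2).
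\end{equation}
Thus the right-hand side of \eqref{eq:m} is bounded, which proves (b).

(c) We evaluate \eqref{eq:DM} at the zeros. Since $\xi_v=\lambda^{-n-\nu}$,
formula \eqref{eq:k} gives $v=\pm\lambda^\nu u+\Ord(\delta)$, and
\eqref{eq:Ldom} gives
$B_0/A=(1+o(1))\lambda^{-\nu}\ee^{-C_0(h_2-h_1)/\delta}$. At a zero,
$\cos\psi_1$ and $\cos\psi_2$ are $\pm1$, with product $\cos\scp w{\theta_*}$.
Therefore
\begin{equation}\label{eq:r}
  \frac{\|\Df\M(\theta_*)\|}{A\|u\|^2}
  =\bigl|1+r\cos\scp w{\theta_*}\bigr|+o(1),
  \qquad
  r:=\lambda^\nu\ee^{-C_0(h_2-h_1)/\delta}\le\lambda .
\end{equation}
As $\sqrt2$ divides $\xi_w$, the integer $w_1-w_2$ is even. As $w$ belongs to a
basis of $\Z^2$, both $w_1$ and $w_2$ must then be odd. So \eqref{eq:r} equals
$1+r+o(1)$ for $j=1,4$, and \eqref{eq:m} gives $m^{(j)}_*\sim\bar m$.

For $j=2,3$, \eqref{eq:r} equals $|1-r|+o(1)$. By \eqref{eq:m}, we have
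$m^{(j)}_*\sim\bar m$ when $r$ stays away from~1, and
$m^{(j)}_*/\bar m\to\infty$ when $r\to1$. If $z<0$, then $r\le1/\lambda$, and
$\eps>\lambda^2\eps'_n$ gives $|\eps-\eps^\circ_n|\sim\eps$. If $z\ge0$, we use
\[
  \frac{C_0}\delta=\rho\lambda^n\ee^z,\qquad
  \ee^z(h_2-h_1)=\frac{1-\ee^{2z}/\lambda}{\sqrt2},\qquad
  \frac{\ee^{2z}}\lambda=\sqrt{\frac{\eps'_n}\eps},
\]
together with \eqref{eq:epsn}, to obtain
\[
  \ln r=\frac{\rho\lambda^n}{\sqrt2}
  \left(\sqrt{\frac{\eps'_n}\eps}-\sqrt{\frac{\eps'_n}{\eps^\circ_n}}\,\right),
  \qquad\text{hence}\qquad
  |\ln r|\sim\frac{|\eps-\eps^\circ_n|}{\eps^{5/4}} .
\]
This proves (c) and the last assertion of the theorem.
\end{proof}

\begin{remark}
Beyond their main theorem, the authors of \cite{DGG14} discuss non-reversible
perturbations, with $\cos(\scp k\varphi-\sigma_k)$ in \eqref{eq:f}. Put
$\sigma_{-k}:=-\sigma_k$ for $k_2>0$, and
$\tau_l:=\sigma_{v+lu}-l\sigma_u-\sigma_v$. After a translation of $\psi$, the
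proof of \eqref{eq:G} is unchanged, with $\sin(\psi_2+l\psi_1-\tau_l)$ in $G_2$.
On the two circles $G_1=0$, the function $G_2$ is a sinusoid in $\psi_2$ of
amplitude
\[
  |Q_0\pm Q_1\ee^{\ii\tau_1}+Q_2\ee^{\ii\tau_2}|
  \ge\cos(\tau_2/2)-2^{-1/2}-o(1).
\]
Assume that $|\tau_2|\le\tau^*<\pi/2$ (modulo $2\pi$) for all small $\eps$. Then
$G$ stays in a compact family of maps with exactly 4 zeros on $\T^2$, all
simple. This property is $C^1$-open, so $F$ has it too, with
$|\det\Df F|\sim1$ at the zeros. Parts (a) and (b) follow as above, except for
the position of the zeros. The larger threshold $2\pi/3$ given in \cite{DGG14}
rests on the bound $Q_1\le1/2$ (our $Q_1$ is their $\widetilde Q$). However,
\eqref{eq:B1} shows that $Q_1=2^{-1/2}+o(1)$ when $B_0=B_2$.
\end{remark}

\end{document}
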